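\documentclass[reqno,11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\eps}{\varepsilon}
\newcommand{\one}{\mathbf{1}}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Fr}{Fr}

\title{Counting finite chain rings}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We determine the number of isomorphism classes of finite commutative chain rings with given residue field, ramification index and length, with no restriction on these invariants. The answer is an average of values of explicit integer polynomials. Burnside's lemma turns the problem into one about a random wild automorphism. We solve it by proving a mass formula for the Nottingham group, and by computing the joint distribution of the different of a random $p$-adic field and the position of its roots of unity in the unit filtration.
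\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

In this paper we count finite commutative chain rings up to isomorphism. The count rests on two probabilistic results about local fields. We first pose the three questions involved and then give their answers.

Throughout, $p$ is a prime, $q=p^f$, $k=\mathbb{F}_q$, $W=W(k)$, $K=W[1/p]$ and $S=W[[t]]$. We write $[c]\in W$ for the Teichm\"uller lift of $c\in k$, $v$ for the $p$-adic valuation on $\ZZ$, and $\phi$ for Euler's function.

\subsection{Three questions}

\subsubsection{Chain rings}
A \emph{chain ring} is a finite commutative local ring $(R,\mathfrak m)$ whose ideals are totally ordered. These are exactly the finite non-zero quotients of rings of integers of $p$-adic fields. Let $k$ be the residue field of $R$ and $m$ its length. If $pR=0$ then $R\simeq k[t]/(t^m)$. Otherwise $pR=\mathfrak m^e$ for a unique $e<m$, the \emph{ramification index}.

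\medskip
\textbf{Question (1).} How many chain rings are there with given $q$, $e$ and $m$?
\medskip

Clark and Liang \cite{CL} answered this in 1973 for $p\nmid e$. The answer is also known when $m$ is so large that the ring determines the field \cite{HK,Mo}. Our main result covers all cases.

\begin{theorem}\label{main}
Fix $p$. For all $m>e\geq1$ there is a polynomial $C_{e,m}\in\ZZ[q]$, given explicitly in Theorem \ref{formula}, with the following property. The number of isomorphism classes of chain rings with residue field $\mathbb{F}_{p^f}$, ramification index $e$ and length $m$ is
\begin{equation}\label{total}
\frac1f\sum_{d\mid f}\phi(f/d)\sum_{n\mid\gcd(e,\,p^d-1)}\phi(n)\,C_{e/n,\lceil m/n\rceil}(p^d).
\end{equation}
\end{theorem}

\subsubsection{Wild automorphisms}
The Nottingham group is the compact group $t+t^2k[[t]]$ under composition. Powers of its elements will always mean iterates. The \emph{lower} and \emph{upper ramification numbers} of an element $g$ are defined by
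\begin{equation}\label{lowerupper}
\ell_j=\operatorname{ord}_t\bigl(g^{p^j}(t)-t\bigr)-1,\qquad b_0=\ell_0,\qquad \ell_j-\ell_{j-1}=p^j(b_j-b_{j-1}).
\end{equation}

\medskip
\textbf{Question (2).} How are the $b_j$ distributed when $g$ is Haar-random?

\subsubsection{Roots of unity and the different}
Let $\cE_n$ be the set of \emph{Eisenstein ideals} of degree $n$. These are the ideals $D=(E)$ of $S$ with $E(0)\in pW^*$ and with $E\bmod p$ of order $n$. The ring $O_D=S/D$ is the ring of integers of a totally ramified extension of $K$ of degree $n$. The image $\pi$ of $t$ is a uniformizer, and we write $v_D$ for the valuation and $U_i=1+\pi^iO_D$. In $O_D$ we have
\[
p=\sum_{i\geq n}[c_i]\pi^i,\qquad c_n\neq0 .
\]
A \emph{random} $D\in\cE_n$ is one whose \emph{digits} $c_n\in k^*$ and $c_{n+1},c_{n+2},\ldots\in k$ are independent and uniform. Put $\delta(D)=v_D(\pi E'(\pi))$, which is one more than the exponent of the different. For a subgroup $\Lambda\subseteq U_1$, the notation $\zeta_p\in\Lambda$ means that $\Lambda$ contains a primitive $p$-th root of unity.

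\medskip
\textbf{Question (3).} Let $\Lambda$ be a product of groups $U_a^{p^j}$. What is the probability that $\zeta_p\in\Lambda$ and that $\delta(D)$ is at least a given number?

\subsection{Staircases and diagrams}
All three answers are built from two functions. For $n\geq1$, an integer $\kappa$, and a sequence of integers $B=(B_j)_{j\geq0}$ that is bounded above, put
\[
\nu_n(\kappa)=\begin{cases}1&\kappa\leq n,\\ q^{n+1-\kappa}/(q-1)&\kappa>n,\end{cases}
\qquad
Z_n(B)=\begin{cases}q^{-\#\{i>n\,:\,i<B_{v(i)}\}}&n\geq B_{v(n)},\\ 0&n<B_{v(n)}.\end{cases}
\]
Thus $Z_n(B)$ is the probability that a random $D\in\cE_n$ has $c_i=0$ for all $i\geq n$ with $i<B_{v(i)}$.

Fix $\eps\geq1$, and put $\eps'=\eps/(p-1)$ and $\eps^*=p\eps'$. A \emph{diagram} is a non-empty finite set $\cA\subset\ZZ_{\geq1}\times\ZZ_{\geq0}$. For $D\in\cE_\eps$ it defines the group
\[
\Lambda_\cA=\Lambda_\cA(D)=\prod_{(a,j)\in\cA}U_a^{p^j}.
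\]
We \emph{reduce} $\cA$ by replacing points $(a,j)$ having $a>\eps^*$ with $(a-\eps,j+1)$, for as long as possible. Let $\lambda=\lambda(\cA)$ be the least second coordinate in the reduced diagram. Let $\cA[l]$ be the vertical translate of the reduced diagram whose least second coordinate is $l$. The \emph{staircase} of $\cA$ is the non-increasing sequence $A$ given by
\[
A_j=\min\{p^{j'}a:(a,j')\in\cA[0],\ j'\leq j\}.
\]
It satisfies $A_0\leq\eps^*$. We put $|A|=\#\{i\geq1:i<A_{v(i)}\}$.

\subsubsection{Answer to question (3)}
Let $\delta$ be an integer. If $h=\eps'/p^{\lambda}$ is not an integer, put $\Theta_\eps(\cA,\delta)=0$. Otherwise define
\begin{equation}\label{closure}
B_j=\delta+\eps'-(\lambda+1+j)\eps,\qquad A'_0=A_0,\qquad A'_{j+1}=\max\bigl\{A_{j+1},\ p(\min\{A'_j,B_j\}-\eps)\bigr\},
\end{equation}
and put
\[
\Theta_\eps(\cA,\delta)=q^{\eps'-h-\lambda\eps}\,Z_h\bigl((\max\{A'_j,B_j\})_j\bigr).
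\]

\begin{theorem}\label{joint}
For a random $D\in\cE_\eps$ one has
\[
\PP\bigl(\zeta_p\in\Lambda_\cA(D)\text{ and }\delta(D)\geq\delta\bigr)=\Theta_\eps(\cA,\delta)/\phi(p^{\lambda+1}).
\]
\end{theorem}

\subsubsection{Answer to question (2)}
Let $b=(b_0,\ldots,b_{r-1})$ be a strictly increasing sequence of positive integers. Let $w_b(D)$ be the number of homomorphisms $\eta:U_1\to\ZZ/p^r\ZZ$ such that, for each $j$, the largest $i$ with $p^{r-1-j}\eta(U_i)\neq0$ is $b_j$. We write $(b;\eps)$ for the sequence $(b_0,\ldots,b_{r-1},b_{r-1}+\eps)$.

\begin{theorem}[Mass formula for the Nottingham group]\label{mass}
The probability that the upper ramification numbers of a Haar-random element of the Nottingham group begin with $(b;\eps)$ is
\[
(q-1)\,q^{-\eps-b_{r-1}}\ \EE_{D\in\cE_\eps}\,w_b(D).
\]
\end{theorem}

The expectation is the value $T_\eps(b,0)$ of an explicit function, which we now define. For a diagram $\cA$ and integers $\delta,\kappa$, put
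\begin{equation}\label{defH}
H_\eps(\cA,\delta,\kappa)=q^{\lambda\eps+|A|}\Bigl(Z_\eps\bigl((\delta-j\eps)_j\bigr)+\sum_{l=0}^{\lambda-1}\Theta_\eps(\cA[l],0)\,\frac{\Theta_\eps(\cA_l,\delta)}{\Theta_\eps(\cA_l,0)}\Bigr).
\end{equation}
Here $\cA_l=\cA[l]\cup\{(\eps'+\max\{0,\kappa-\eps\},0)\}$, and terms with $\Theta_\eps(\cA[l],0)=0$ are omitted. For $J\subseteq\{0,\ldots,r-1\}$ let
\[
\cA_{b,J}=\{(1,r)\}\cup\{(b_j+1-\one_J(j),\ r-1-j):0\leq j<r\}.
\]
For an integer $n$ put
\begin{equation}\label{defT}
T_\eps(b,n)=\sum_J(-1)^{|J|}\sum_{\delta=\eps}^{\eps+\eps v(\eps)}\nu_\eps(n-\delta)\bigl(H_\eps(\cA_{b,J},\delta,n-\delta)-H_\eps(\cA_{b,J},\delta+1,n-\delta)\bigr).
\end{equation}

\subsubsection{Answer to question (1)}
Fix $m>e$. Given $b$ as above, define $\ell_0,\ldots,\ell_{r-1}$ by \eqref{lowerupper}, and put
\begin{align*}
F(b)&=Z_e(m-\ell_0,\ldots,m-\ell_{r-1},\ m-\ell_{r-1}-e,\ m-\ell_{r-1}-2e,\ldots),\\
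F^\circ(b)&=Z_e(m-\ell_0,\ldots,m-\ell_{r-1},0,0,\ldots),\\
\Delta(b,\eps)&=\begin{cases}
T_\eps(b,0)\bigl(F(b;\eps)-F(b)\bigr)&\text{if }p^r\eps<e,\\[2pt]
T_\eps\bigl(b,\lceil (m-\ell_{r-1})/p^r\rceil\bigr)F^\circ(b)-T_\eps(b,0)F(b)&\text{if }p^r\eps=e.
\end{cases}
\end{align*}

\begin{theorem}\label{formula}
The polynomials of Theorem \ref{main} are
\[
C_{e,m}(q)=1+(q-1)q^{m-e-1}\Biggl(\sum_{b_0=1}^{m-e-1}\frac{F(b_0)}{q^{b_0}}+\sum_{r=1}^{v(e)}\ \sum_{1\leq b_0<\cdots<b_{r-1}\leq e}\ \sum_{1\leq\eps\leq e/p^r}\frac{\Delta(b,\eps)}{q^{\eps+b_{r-1}}}\Biggr).
\]
\end{theorem}

If $p\nmid e$ then $C_{e,m}=1$, and \eqref{total} is the formula of Clark and Liang. In Section \ref{sec:example} we evaluate the formula for $p=2$, $e=4$ and every $m$.

\subsection{Further questions}
Theorem \ref{formula} is a finite alternating sum, and it does not produce a list of representatives. It would be interesting to find such a list, or a formula without cancellation. One may also ask for the number of chain rings that are algebras over a ramified base. Our argument does not apply directly there, since it uses that $p$ is a uniformizer of $W$.

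\subsection{Comparison with the literature}
For $p\mid e$, earlier work on Question (1) goes in two directions.

The first restricts the rings. Hou \cite{Hou} classified the \emph{pure} rings, those defined by a binomial $t^e-pu$, in characteristic $p^2$ and in the case $v(e)=1$, $(p-1)\nmid e$. Fotue Tabue and Mouaha \cite{FM} also treat pure rings, and they record the general problem as open; see also \cite[Remark 2.5]{Fan}. Alabiad and Alkhamees \cite{AA} state an enumeration under the hypothesis $(p-1)\nmid e$, which excludes $p=2$, and partial results otherwise. We have not compared their expressions with ours, and we do not use them.

The second direction restricts the length. Hou and Keating \cite{HK} showed that for large $m$ one is counting $p$-adic fields. They did this count for $v(e)\leq1$ and in part for $v(e)=2$, and Monge \cite{Mo} did it for all $e$. Monge combines a Burnside-type count with class field theory, as we do. The new difficulty for general $m$ is that automorphisms of the ring need not come from automorphisms of any field.

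Several of our tools are borrowed. The products $\xi_i$ of Section \ref{sec:stable}, and the argument that separates their valuations, go back to Sen \cite{Sen}. Lifting to characteristic zero and studying points of exact period $p^r$ is Lubin's proof of Sen's theorem \cite{Lu}. The change of variables in Section \ref{sec:mass} follows Serre \cite{Se2} and the $p$-adic Kac--Rice method of \cite{Ev,Ca}. The sequences that can occur as ramification numbers were studied by Laubie and Sa\"ine \cite{LS}; Theorem \ref{mass} gives their probabilities.

Without the condition on the different, Theorem \ref{joint} is a form of Pagano's mass formula for unit filtrations \cite[Section 9]{Pa}. We use his technique of expanding a root of unity multiplicatively and revealing the digits one at a time. He also compared this expansion with the coefficients of an Eisenstein polynomial when the different is small \cite[Section 10]{Pa}. Lemma \ref{three} gives the comparison that we need for an arbitrary different.

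\section{Eisenstein ideals}
This section collects the elementary properties of $\cE_n$. For $D_1$ and $D_2=(E_2)$ in $\cE_n$, define their \emph{contact} $\kappa(D_1,D_2)=v_{D_1}(E_2)$. The \emph{ball of level $\kappa$} around $D_1$ is the set of $D_2$ with $\kappa(D_1,D_2)\geq\kappa$.

\begin{lemma}\label{digits}
Choose $\xi_i\in t^i(1+tS)$ for each $i\geq1$.

\emph{(a)} The map $(c_i)_{i\geq n}\mapsto(p-\sum[c_i]\xi_i)$ is a bijection from sequences in $k$ with $c_n\neq0$ to $\cE_n$. We call the $c_i$ the $\xi$-digits of the ideal.

\emph{(b)} The contact of two ideals is the first index at which their $\xi$-digits differ. Balls of level $\kappa$ have measure $\nu_n(\kappa)$, and the $\xi$-digits of a random ideal are independent and uniform.

\emph{(c)} Let $D\in\cE_n$ and $G=\sum_{i\geq h}[x_i]t^i$, where $h\geq 1$, $x_h\neq0$ and $v(h)\leq v(n)$. Then
\[
v_D(\pi G'(\pi))=\min\{i+nv(i):x_i\neq0\}.
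\]
In particular, in terms of the ordinary digits, $\delta(D)=\min\{i+nv(i):c_i\neq0\}$. Hence $n\leq\delta(D)\leq n+nv(n)$ and $\PP(\delta(D)\geq\delta)=Z_n((\delta-jn)_j)$.
\end{lemma}
\begin{proof}
(a) Expand $p$ in $O_D$ in terms of the $\xi_i(\pi)$. An element of $D$ with constant term $p$ generates $D$. Conversely, each such series is Eisenstein of degree $n$.

(b) In $O_{D_1}$ the generator of $D_2$ equals $\sum([c_i^{(1)}]-[c_i^{(2)}])\xi_i(\pi)$. This gives the first claim. The others follow, because a measure on $\cE_n$ is determined by its values on balls.

(c) It suffices to see that the minimum is attained only once. Indices with $v(i)>v(h)$ give a larger value than $i=h$. If $v(i)<v(i')\leq v(n)$, then $p^{v(i)+1}$ divides $n$ but not $i-i'$, so $i$ and $i'$ give different values.
\end{proof}

Let $L/K$ be totally ramified of degree $n$, with different exponent $d_L$. For a uniformizer $\varpi$ of $L$, let $D_\varpi\in\cE_n$ be the kernel of $S\to O_L$, $t\mapsto\varpi$. The map $\varpi\mapsto D_\varpi$ is $|\Aut(L/K)|$-to-one, and for nearby uniformizers $\kappa(D_\varpi,D_{\varpi'})=d_L+v_L(\varpi-\varpi')$. This is Serre's change of variables \cite{Se2}. It gives, for locally constant $\psi$,
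\begin{equation}\label{serre}
\EE_{D\in\cE_n}\psi(D)=\frac{q^{n+1}}{q-1}\sum_L\frac{q^{-d_L}}{|\Aut(L/K)|}\int\psi(D_\varpi)\,d\varpi .
\end{equation}
Here $L$ runs over isomorphism classes, and the integral is over uniformizers, with $O_L$ of volume $1$.

\section{Reduction to wild automorphisms}\label{sec:red}
In this section we express the number of chain rings through a single probability. Let $\cX_{e,m}$ be the set of ideals $D+(t^m)$ with $D\in\cE_e$. By Lemma \ref{digits}, such ideals correspond bijectively to the digits $c_e,\ldots,c_{m-1}$. Let
\[
\cN=\Bigl\{t+\sum_{i\geq1}[a_i]t^{i+1}:a_i\in k\Bigr\},
\]
with the $a_i$ independent and uniform. Reduction modulo $p$ identifies $\cN$ with the Nottingham group as a probability space. Series act on $S$ by substitution. For independent random $\sigma\in\cN$ and $D\in\cE_e$ we now \emph{define}
\begin{equation}\label{defC}
C_{e,m}(q)=q^{m-e-1}\ \PP\bigl(D+(t^m)\text{ is stable under }\sigma\bigr).
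\end{equation}

\begin{proposition}\label{reduction}
With this definition, $(q-1)C_{e,m}(q)$ is an integer, and the number of chain rings in Theorem \ref{main} is \eqref{total}.
\end{proposition}
\begin{proof}
A chain ring with a chosen identification of its residue field with $k$ is a $W$-algebra. The $W$-algebras with invariants $e,m$ are the $S/I$ with $I\in\cX_{e,m}$. Their isomorphism classes are the orbits of the group $\Gamma=tS^*$ under composition. We have $\Gamma=k^*\ltimes\Gamma^1$, where $\alpha\in k^*$ is identified with $[\alpha]t$, and $\Gamma^1$ is the pro-$p$ group of series with linear coefficient $1$ modulo $p$.

\emph{Step 1: wild automorphisms.} Let $I\in\cX_{e,m}$. Let $a$ be the number of $W$-automorphisms of $S/I$ that are trivial on $\mathfrak m/\mathfrak m^2$. The set $\pi+\mathfrak m^2$ has $q^{m-2}$ elements, so the $\Gamma^1$-orbit of $I$ has $q^{m-2}/a$ elements. For random $\sigma\in\cN$ the element $\sigma(\pi)$ is uniform in $\pi+\mathfrak m^2$, so $I$ is $\sigma$-stable with probability $a/q^{m-2}$. Now sum over the $(q-1)q^{m-e-1}$ ideals $I$. We find that $\Gamma^1$ has $(q-1)C_{e,m}(q)$ orbits on $\cX_{e,m}$.

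\emph{Step 2: tame automorphisms.} Let $\alpha\in k^*$ have order $n$. We use Glauberman's lemma \cite[Lemma 3.24]{Is} for the coprime action of $\alpha$ on the finite quotients of $\Gamma^1$. It says that an $\alpha$-stable $\Gamma^1$-orbit contains $\alpha$-fixed points, and that these form one orbit of the centralizer of $\alpha$ in $\Gamma^1$.

The fixed ideals are those with $c_i=0$ for $n\nmid i$. There are none unless $n\mid e$. If $n\mid e$, put $u=t^n$. Then $I\mapsto I\cap W[[u]]$ identifies the fixed ideals with $\cX_{e/n,\lceil m/n\rceil}$. The centralizer consists of the series $t\,\theta(u)$ with $\theta\in1+(p,u)W[[u]]$, and such a series sends $u$ to $u\,\theta(u)^n$. Since $p\nmid n$, the centralizer acts as the full group $\Gamma^1$ in the variable $u$. Burnside's lemma for $k^*$ now shows that the number of $W$-algebras is
\[
N(q)=\sum_{n\mid\gcd(e,\,q-1)}\phi(n)\,C_{e/n,\lceil m/n\rceil}(q).
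\]

\emph{Step 3: the residue field.} Isomorphism classes of rings are the orbits of $\operatorname{Gal}(k/\mathbb F_p)$ on classes of $W$-algebras. By Burnside's lemma it remains to show that, for $d\mid f$, exactly $N(p^d)$ classes are fixed by $\Fr^d$, where $\Fr$ is the Frobenius.

By Lang's theorem, a $W(\bar k)$-module of finite length with a bijective $\Fr^d$-semilinear map is obtained by extension of scalars from its module of fixed points. So chain rings over $W(\mathbb F_{p^d})$ are equivalent to their analogues $\bar R$ over $W(\bar k)$ equipped with a $\Fr^d$-semilinear automorphism. Consider triples $(\bar R,\beta_1,\beta_2)$ with invariants $e,m$, where $\beta_1,\beta_2$ are commuting automorphisms that are semilinear over $\Fr^f$ and $\Fr^d$ respectively. Count them up to isomorphism with weight $1/|\Aut|$.

Descending along $\beta_1$, we are counting $W$-algebras with a $\Fr^d$-semilinear automorphism. Their weighted number is the number of fixed classes. Descending along $\beta_2$, we are counting $W(\mathbb F_{p^d})$-algebras with a linear automorphism, namely $\beta_1\beta_2^{-f/d}$. Their weighted number is $N(p^d)$.
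\end{proof}

\section{A mass formula for the Nottingham group}\label{sec:mass}
Here we prove a refinement of Theorem \ref{mass}. The idea is that the periodic points of $\sigma\in\cN$ generate cyclic extensions.

\subsection{Periodic points}
Let $\sigma\in\cN$ with $\sigma\neq t$. Let $\ell_j$ and $b_j$ be the ramification numbers of its reduction. For $j\geq1$ put
\[
\Phi_j=\frac{\sigma^{p^j}(t)-t}{\sigma^{p^{j-1}}(t)-t}.
\]
If $t\neq\rho\in t+t^2S$ and $n\geq 1$, then $\rho(t)-t$ divides $\rho^n(t)-t$. Comparing lowest terms shows that the quotient has constant term $n$. Hence $\Phi_j\in S$ and $\Phi_j(0)=p$. Let $e_j\leq\infty$ be the order of $\Phi_j$ modulo $p$, and put $e_0=\ell_0$. Then $\ell_j=e_0+\cdots+e_j$.

\begin{lemma}\label{periodic}
\emph{(a)} For $j\geq1$ we have $e_j\geq\ell_{j-1}$. Hence $e_1,e_2,\ldots$ increases strictly until it becomes infinite, and then stays infinite.

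\emph{(b)} For $D\in\cE_e$ we have $v_D(\sigma(t)-t)=e_0+1$. If $j\geq1$ and $e_j\neq e$, then $v_D(\Phi_j)=\min\{e,e_j\}$.

\emph{(c)} Let $r\geq1$ and $e_r<\infty$. Then $\sigma$ induces an automorphism $\tau$ of order $p^r$ of $O_{(\Phi_r)}$, with lower ramification breaks $\ell_0,\ldots,\ell_{r-1}$. In particular $p^r\mid e_r$.
\end{lemma}
\begin{proof}
(a) Put $\rho=\sigma^{p^{j-1}}$, and suppose first that $\ell_{j-1}<\infty$. On $k[[t]]$ the operator $\rho-1$ raises orders by at least $\ell_{j-1}$, and $\rho^p-1=(\rho-1)^p$. So $\ell_j\geq p\ell_{j-1}$. If $\ell_{j-1}=\infty$, then $\rho\equiv t\bmod p$. Since $\Phi_j\equiv\sum_{l<p}(\rho^l)'(t)$ modulo $\rho(t)-t$, we get $\Phi_j\equiv0\bmod p$.

(b) The first claim is clear from the shape of $\sigma$. The second holds because $\Phi_j$ is $p$ times a unit plus $t^{e_j}$ times a unit.

(c) The series $\sigma(x)-\sigma(y)$ is $x-y$ times a unit, so $\sigma$ preserves the ideal $(\Phi_r)$. By (a) and (b), $\tau^{p^j}(\pi)-\pi$ has valuation $\ell_j+1$ for $j<r$. It vanishes for $j=r$.
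\end{proof}

In the situation of (c), write $e_r=p^r\eps$, so that $\eps=b_r-b_{r-1}$. The fixed field of $\tau$ has degree $\eps$ over $K$ and has the uniformizer $\varpi=\prod_{l<p^r}\tau^l(\pi)$. We put $D_\sigma=D_\varpi\in\cE_\eps$.

\subsection{The change of variables}
Let $\cN(b;\eps)$ be the set of $\sigma\in\cN$ whose upper ramification numbers begin with $(b;\eps)$. Theorem \ref{mass} is the case $\psi=1$ of the following statement.

\begin{theorem}\label{massrefined}
For every locally constant function $\psi$ on $\cE_\eps$,
\[
\int_{\cN(b;\eps)}\psi(D_\sigma)\,d\sigma=(q-1)\,q^{-\eps-b_{r-1}}\ \EE_{D\in\cE_\eps}\bigl(w_b(D)\psi(D)\bigr).
\]
\end{theorem}
\begin{proof}
Consider pairs $(M,\tau)$, where $M/K$ is totally ramified of degree $p^r\eps$ and $\tau\in\Aut(M/K)$ has order $p^r$ and upper breaks $b$. There are finitely many up to isomorphism. Let $L$ be the fixed field of $\tau$, and write $\operatorname{N}$ for the norm of $M/L$. A \emph{solution} for $\sigma$ is a uniformizer $\pi$ of $M$ with $\sigma(\pi)=\tau(\pi)$.

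\emph{Step 1: the solutions.} If $\pi$ is a solution, then $\sigma^l(\pi)=\tau^l(\pi)$ for all $l$, so $\Phi_r(\pi)=0$. Since $\Phi_r(0)=p$, the series $\Phi_r$ generates the kernel of $t\mapsto\pi$. Solutions are therefore the same as isomorphisms $(O_{(\Phi_r)},\sigma)\simeq(O_M,\tau)$. By Lemma \ref{periodic}(c), a series $\sigma\in\cN(b;\eps)$ has solutions for exactly one pair $(M,\tau)$. It has $|\Aut(M,\tau)|$ of them, and each satisfies $D_{\operatorname{N}\pi}=D_\sigma$. Other series have no solutions.

\emph{Step 2: the Jacobian.} The derivative of $\pi\mapsto\sigma(\pi)-\tau(\pi)$ is the $L$-linear map $z\mapsto\sigma'(\pi)z-\tau(z)$ of $M$. After extending scalars to $M$ it is a diagonal matrix minus a cyclic permutation matrix. So its determinant is $\pm(\omega-1)$, where $\omega=\operatorname{N}\sigma'(\pi)$. At a solution the chain rule gives $\omega=(\sigma^{p^r})'(\pi)$, and therefore
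\[
\omega-1=\bigl(\tau^{p^{r-1}}(\pi)-\pi\bigr)\,\Phi_r'(\pi).
\]
The last factor generates the different of $M/K$. By Hilbert's formula for the different of $M/L$,
\[
v_M(\omega-1)=\ell_{r-1}+1+\sum_{j<r}(p^{r-j}-p^{r-j-1})(\ell_j+1)+p^rd_L=p^r\gamma,
\]
where $\gamma=b_{r-1}+1+d_L$. Thus at every solution the derivative maps $O_M$ onto a subgroup of index $q^\gamma$.

\emph{Step 3: integration.} For a fixed uniformizer $\pi$, the map $\sigma\mapsto\sigma(\pi)$ is a bijection $\cN\to\pi+\pi^2O_M$ that carries the measure to normalized Haar measure. The target contains $\tau(\pi)$. So the congruence
\begin{equation}\label{approx}
\sigma(\pi)\equiv\tau(\pi)\bmod\pi^n
\end{equation}
holds with probability $q^{2-n}$. When it holds, $\sigma$ agrees modulo $t^n$ with a series for which $\pi$ is a solution. Hence for large $n$, independent of $\sigma$, the derivative has index $q^\gamma$ at every $\pi$ satisfying \eqref{approx}. By Hensel's lemma, these $\pi$ then form disjoint neighbourhoods of the solutions for $\sigma$, each of volume $q^{\gamma-n}$. Integrating $\psi(D_{\operatorname{N}\pi})$ over the pairs $(\sigma,\pi)$ satisfying \eqref{approx}, in both orders, gives
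\[
\int_\cN\ \sum_{\pi\text{ solution}}\psi(D_{\operatorname{N}\pi})\,d\sigma=q^{2-\gamma}\int\psi(D_{\operatorname{N}\pi})\,d\pi .
\]

\emph{Step 4: class field theory.} By \cite[Chapter XV]{Se1}, pairs $(M,\tau)$ correspond to pairs $(L,\eta)$, where $\eta:L^*\to\ZZ/p^r\ZZ$ restricts on $U_1$ to one of the homomorphisms counted by $w_b$. The kernel of $\eta$ is $\operatorname{N}M^*$, and $|\Aut(M,\tau)|=p^r|\Aut(L,\eta)|$. The norm carries the measure on the uniformizers of $M$ to $p^r$ times the measure on the uniformizers of $L$ lying in $\ker\eta$. For a given uniformizer $\varpi$ there are $w_b(D_\varpi)$ choices of $\eta$ with $\eta(\varpi)=0$.

Divide the identity of Step 3 by $|\Aut(M,\tau)|$ and sum over the pairs. By Step 1 the result is
\[
\int_{\cN(b;\eps)}\psi(D_\sigma)\,d\sigma=\sum_L\frac{q^{1-b_{r-1}-d_L}}{|\Aut(L/K)|}\int w_b(D_\varpi)\psi(D_\varpi)\,d\varpi .
\]
Now apply \eqref{serre}.
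\end{proof}

\section{Stable ideals}\label{sec:stable}
In this section we fix $\sigma\in\cN$ with $\sigma\neq t$, and we compute the probability that $D+(t^m)$ is $\sigma$-stable for a random $D\in\cE_e$. We use digits with respect to
\[
\xi_i=t\cdot\sigma(t)\cdots\sigma^{i-1}(t).
\]
Suppose that $r\geq 1$ and $e_r<\infty$. In $O_{(\Phi_r)}$ we have $\xi_{p^ri}(\pi)=\varpi^i$, and $p$ lies in the fixed field of $\tau$. Therefore:
\begin{equation}\label{normdigits}
\text{the $\xi$-digits of $(\Phi_r)$ vanish off $p^r\ZZ$, and the one at $p^ri$ is the $i$-th digit of $D_\sigma$.}
\end{equation}
For $D\in\cE_e$ put
\[
\iota_j=v_D(\sigma^{p^j}(t)-t)-1=e_0+v_D(\Phi_1)+\cdots+v_D(\Phi_j).
\]

\begin{lemma}\label{criterion}
Let $D\in\cE_e$ have $\xi$-digits $c_i$. Then $D+(t^m)$ is $\sigma$-stable if and only if $c_i=0$ for all $i\geq e$ with $i+\iota_{v(i)}<m$.
\end{lemma}
\begin{proof}
Let $E=p-\sum[c_i]\xi_i$. Stability means that $v_D(E\circ\sigma)\geq m$. We have
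\[
E-E\circ\sigma=\sum_{i\geq e}[c_i]\,\xi_i\,\frac{\sigma^i(t)-t}{t},
\]
and for $c_i\neq0$ the $i$-th term has valuation $i+\iota_{v(i)}$. It suffices to show that the least of these valuations, if finite, is attained only once.

Suppose it is attained at two indices $i$ and $i'$, with $j=v(i)<j'=v(i')$. Then $j'\leq v(e)$, since otherwise the term of index $e$ has smaller valuation. The number
\[
i-i'=\sum_{l=j+1}^{j'}v_D(\Phi_l)
\]
is not divisible by $p^{j+1}$. By Lemma \ref{periodic}, every summand with $e_l\neq e$ is divisible by $p^{j+1}$. So there is an $r$ with $j<r\leq j'$ and $e_r=e$ such that $\kappa=v_D(\Phi_r)$ has $v(\kappa)\leq j$. By \eqref{normdigits} and Lemma \ref{digits}(b) we have $c_\kappa\neq0$. The term of index $\kappa$ has valuation at most $\kappa+\iota_{r-1}=\iota_r<i'+\iota_{j'}$. This contradicts minimality.
\end{proof}

\begin{proposition}\label{fixed}
Let $r\geq1$ be least with $e_r\geq e$, and put $b=(b_0,\ldots,b_{r-1})$. If $e_r>e$, the probability that $D+(t^m)$ is $\sigma$-stable is $F(b)$. If $e_r=e=p^r\eps$, it is
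\[
F^\circ(b)\cdot\PP_{D_2\in\cE_\eps}\Bigl(\kappa(D_\sigma,D_2)+\delta(D_2)\geq\bigl\lceil (m-\ell_{r-1})/p^r\bigr\rceil\Bigr).
\]
\end{proposition}
\begin{proof}
Put $\kappa=v_D(\Phi_r)$. By Lemma \ref{periodic} we have $\iota_j=\ell_j$ for $j<r$, and $\iota_j=\ell_{r-1}+\kappa+(j-r)e$ for $j\geq r$. If $e_r>e$ then $\kappa=e$, and Lemma \ref{criterion} gives $F(b)$.

Let $e_r=e$. The conditions of Lemma \ref{criterion} with $v(i)<r$ hold with probability $F^\circ(b)$. They imply that $c_i=0$ whenever $p^r\nmid i$ and $i<m-\ell_{r-1}$. The digits $c_{p^ri}$ are independent of the others, and they are the digits of a random $D_2\in\cE_\eps$. By Lemma \ref{digits}(c), the remaining conditions say that
\[
p^r\delta(D_2)+\kappa\geq m-\ell_{r-1}.
\]
By \eqref{normdigits}, $\kappa$ is the minimum of $p^r\kappa(D_\sigma,D_2)$ and a number that is at least $m-\ell_{r-1}$. So we may replace $\kappa$ with $p^r\kappa(D_\sigma,D_2)$ in this inequality.
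\end{proof}

\section{The subgroup attached to a diagram}
The purpose of this section is to describe $\Lambda_\cA(D)$, for $D\in\cE_\eps$, by the vanishing of digits, and to compute its index. We recall three facts from \cite[Chapter I, \S5]{FV}. If $v_D(u-1)=i<\eps'$, then $v_D(u^p-1)=pi$. If $v_D(u-1)\geq\eps'$, then $v_D(u^p-1)\geq\eps^*$. If $a>\eps'$, then $U_a^p=U_{a+\eps}$. The last fact shows that reducing a diagram does not change its group. Hence
\[
\Lambda_{\cA[l]}=\Lambda_{\cA[0]}^{p^l},\qquad\Lambda_\cA=\Lambda_{\cA[\lambda]}.
\]

For $y\in k$ and $i\geq1$ define $g_i(y)\in1+tS$ by
\[
g_i(y)=\bigl(1+[y^{1/p^{v(i)}}]\,t^{i/p^{v(i)}}\bigr)^{p^{v(i)}}\quad\text{if }i<\eps^*,\qquad g_i(y)=1+[y]t^i\quad\text{if }i\geq\eps^*.
\]
In $O_D$ we have $g_i(y)\equiv1+[y]\pi^i\bmod\pi^{i+1}$. So each $u\in U_1$ is uniquely a product $\prod_ig_i(y_i)$. We call the $y_i$ its \emph{multiplicative digits}.

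\begin{lemma}\label{index}
\emph{(a)} A unit $u\in U_1$ lies in $\Lambda_{\cA[0]}$ if and only if $y_i=0$ for all $i<A_{v(i)}$.

\emph{(b)} One has
\[
[U_1:\Lambda_\cA]=q^{\lambda\eps+|A|}\Bigl(1+\sum_{l=0}^{\lambda-1}\phi(p^{l+1})\,\one_{\zeta_p\in\Lambda_{\cA[l]}}\Bigr).
\]
In particular the index is the same for all $D$ with $\zeta_p\in\Lambda_\cA(D)$.
\end{lemma}
\begin{proof}
(a) Let $i\geq A_{v(i)}$. If $i\geq\eps^*$, then $g_i(y)\in U_{A_0}\subseteq\Lambda_{\cA[0]}$. Otherwise there is $(a,j)\in\cA[0]$ with $j\leq v(i)$ and $p^ja\leq i$, and then $g_i(y)\in U_a^{p^j}$. This proves sufficiency.

For necessity it is enough to prove the following claim. If $u\in\prod_jU_{a_j}^{p^j}$ and $i=v_D(u-1)<\eps^*$, then $i\geq p^ja_j$ for some $j\leq v(i)$. Write $u=u_0u_1^p$, where $u_0$ is the factor with $j=0$, if there is one. If $v_D(u_0-1)\leq i$ we are done. Otherwise $v_D(u_1^p-1)=i$, so $v_D(u_1-1)=i/p$. We conclude by induction on the largest $j$.

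(b) By (a) we have $[U_1:\Lambda_{\cA[0]}]=q^{|A|}$. The $\ZZ_p$-module $\Lambda_{\cA[0]}$ is finitely generated of rank $\eps f$. So its subgroup of $p^\lambda$-th powers has index $q^{\lambda\eps}$ times the number of its $p^\lambda$-torsion points. Finally, $\Lambda_{\cA[0]}$ contains a primitive $p^{l+1}$-th root of unity if and only if $\zeta_p\in\Lambda_{\cA[l]}$, and it then contains all $\phi(p^{l+1})$ of them. If $\zeta_p\in\Lambda_\cA$, this happens for every $l\leq\lambda$.
\end{proof}

\section{Roots of unity and the different}
This section is devoted to Theorem \ref{joint}. A root of unity has an additive expansion, which determines the different, and a multiplicative expansion, which determines membership in $\Lambda_{\cA[0]}$. We show that each is uniformly distributed, and then we compare them.

If $h=\eps/\phi(p^{\lambda+1})$ is not an integer, no $O_D$ contains a primitive $p^{\lambda+1}$-th root of unity, and the theorem is trivial. So assume that $h$ is an integer.

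\subsection{Two systems of digits}
Let $\Psi$ be the $p^{\lambda+1}$-th cyclotomic polynomial. Let $\cP$ be the set of pairs $(D,\zeta)$ with $D\in\cE_\eps$, $\zeta\in O_D$ and $\Psi(\zeta)=0$. For such a pair, $v_D(\zeta-1)=h$ and
\[
v_D(\Psi'(\zeta))=d:=(\lambda+1)\eps-\eps'.
\]
A series $G\in1+tS$ \emph{represents} $(D,\zeta)$ if $G(\pi)=\zeta$. In that case $\Psi(G)$ generates $D$, since it lies in $D$ and has constant term $p$. Conversely, any $G\in 1+tS$ such that $G-1$ has order $h$ modulo $p$ represents exactly one pair. Consequently each of the expansions
\[
\zeta=1+\sum_{i\geq h}[x_i]\pi^i,\qquad\zeta=\prod_{i\geq h}g_i(y_i)
\]
gives a bijection from $\cP$ to the set of sequences in $k$ with non-zero $h$-th term. We set $x_i=y_i=0$ for $i<h$. By Lemma \ref{digits}(c),
\begin{equation}\label{difx}
\delta(D)=d+\min\{i+\eps v(i):x_i\neq0\}.
\end{equation}

\begin{lemma}\label{pairs}
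Two pairs have the same digits $x_h,\ldots,x_i$ if and only if they have the same digits $y_h,\ldots,y_i$. Hence there is a probability measure on $\cP$ for which each system of digits is independent and uniform. For locally constant $\psi$ on $\cP$ one has
\[
\EE_{D\in\cE_\eps}\sum_\zeta\psi(D,\zeta)=q^{\eps'-h-\lambda\eps}\ \EE_\cP\,\psi .
\]
\end{lemma}
\begin{proof}
Take two pairs $(D_1,\zeta_1)$ and $(D_2,\zeta_2)$, and let $G$ represent the second. Put $n=v_{D_1}(G(\pi)-\zeta_1)$. Then $v_{D_1}(\Psi(G))\geq n$. Another representative differs from $G$ by a multiple of $t\Psi(G)$, so $n$ does not depend on $G$. Using the two expansions as representatives, we see that $n$ is the first index at which the $x$-digits differ, and also the first at which the $y$-digits differ. This proves the first two claims.

If $n$ is large, then $\kappa(D_1,D_2)=v_{D_1}(\Psi(G))=n+d$. So a ball of large level $n$ in $\cP$ maps injectively to a ball of level $n+d$ in $\cE_\eps$, with all contacts shifted by $d$. In both spaces every ball of large level splits into $q$ balls of the next level. The map is therefore onto, and it multiplies measures by $\nu_\eps(n+d)/\nu_h(n)=q^{\eps'-h-\lambda\eps}$.
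\end{proof}

\subsection{Comparing the expansions}
Fix a pair $(D,\zeta)$ and an integer $j$ with $0\leq j<v(h)$. Define
\begin{align*}
X_j&=\min\bigl(\{\eps^*\}\cup\{i:v(i)\leq j,\ x_i\neq0\}\bigr),\\
Y_j&=\min\bigl(\{\eps^*\}\cup\{i:v(i)\leq j,\ y_i\neq0\}\bigr),\\
V_j&=\min\bigl(\{\eps^*\}\cup\{\eps+i/p:v(i)=j+1,\ y_i\neq0\}\bigr).
\end{align*}

\begin{lemma}\label{three}
The minimum of $X_j,Y_j,V_j$ is attained at least twice.
\end{lemma}
\begin{proof}
Put $P=p^{j+1}$, which divides $h$ and $\eps$. Then any of the three numbers that is less than $\eps^*$ is not divisible by $P$. Let $\mathfrak S=\pi^PW[[\pi^P]]\subseteq O_D$. This is a $W$-module that is closed under multiplication. We write $\langle n\rangle$ for an unspecified element of valuation exactly $n$.

\emph{Step 1.} The additive expansion gives
\begin{equation}\label{addexp}
\zeta\equiv1+s_1+\langle X_j\rangle\bmod\pi^{\eps^*},\qquad s_1\in\mathfrak S .
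\end{equation}
Now $\Psi(1+z)-p$ is an integer polynomial in $z$ with no constant term. Taking $z=\zeta-1$ shows that $p$ is congruent modulo $\pi^{X_j}$ to an element of $\mathfrak S$.

Given an element $\sum_{n\geq1}a_n\pi^{Pn}$ of $\mathfrak S$, write its first non-zero coefficient as $[c]+pa$ and substitute this congruence for $p$. Repeating this, we see that the element is congruent modulo $\pi^{X_j+P}$ to a series $\sum[c_n]\pi^{Pn}$. Thus \emph{the valuation of an element of $\mathfrak S$ is divisible by $P$ or exceeds $X_j$}.

\emph{Step 2.} In the multiplicative expansion, collect the factors with $P\mid i$ and $i<\eps^*$. Their product is $Q^P$ for some $Q\in1+tS$ with
\[
Q\equiv\prod\bigl(1+y_i^{1/P}t^{i/P}\bigr)\bmod p .
\]
The product of the other factors is $1+\langle Y_j\rangle$ modulo $\pi^{\eps^*}$. Let $n\leq\infty$ be the order of $tQ'$ modulo $p$. It is the least $i/P$ prime to $p$ such that $y_i\neq0$ and $i<\eps^*$. So $V_j=\min\{\eps^*,\eps+p^jn\}$.

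Let $Q_1$ and $Q_2$ be obtained by applying $\Fr^j$ and $\Fr^{j+1}$ to the coefficients of $Q$. Then $Q^{p^j}\equiv Q_1(t^{p^j})\bmod p$, and hence $Q^P\equiv Q_1(t^{p^j})^p\bmod p^2$. Write $Q_1^p=Q_2(t^p)+p\theta$ with $\theta\in tS$. Differentiating gives
\[
t\theta'=Q_1^{p-1}\,tQ_1'-t^pQ_2'(t^p).
\]
Modulo $p$ the two terms on the right have orders $n$ and $pn$. So modulo $p$ the series $\theta$ is a series in $t^p$ without constant term, plus $t^n$ times a unit. The last term is absent if $n=\infty$. Substitute $\pi^{p^j}$ for $t$ and use $2\eps\geq\eps^*$. We obtain
\begin{equation}\label{multexp}
\zeta\equiv1+s_2+\langle V_j\rangle+\langle Y_j\rangle\bmod\pi^{\eps^*},\qquad s_2\in\mathfrak S .
\end{equation}

\emph{Step 3.} Suppose the minimum is attained only once. It is then less than $\eps^*$, so it is not divisible by $P$, and it is at most $X_j$. By \eqref{addexp} and \eqref{multexp} it is the valuation of $s_1-s_2\in\mathfrak S$. This contradicts Step 1.
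\end{proof}

\subsection{Proof of Theorem \ref{joint}}
The sequences $A$ and $B$ of \eqref{closure} are non-increasing. So is $A'$, by induction, since $A'_j\leq\eps^*$ implies $p(A'_j-\eps)\leq A'_j$. Put $A''_j=\max\{A'_j,B_j\}$. Let $\mathcal T\subseteq\cP$ be the event that $\zeta\in\Lambda_{\cA[0]}$ and $\delta(D)\geq\delta$. By Lemma \ref{pairs} and the end of the proof of Lemma \ref{index}, we must show that $\PP(\mathcal T)=Z_h(A'')$. By Lemma \ref{index}(a) and \eqref{difx}, the event $\mathcal T$ says that
\[
y_i=0\ \text{ for }i<A_{v(i)},\qquad x_i=0\ \text{ for }i<B_{v(i)}.
\]

We claim that on $\mathcal T$ we have $y_i=0$ whenever $v(i)\leq v(h)$ and $i<A'_{v(i)}$. This is clear for $v(i)=0$. Suppose it holds for $v(i)\leq j$, where $j<v(h)$. Then $Y_j\geq A'_j$, and also $X_j\geq\min\{\eps^*,B_j\}$. Lemma \ref{three} gives $V_j\geq\min\{A'_j,B_j\}$. So $y_i=0$ when $v(i)=j+1$ and $i<p(\min\{A'_j,B_j\}-\eps)$. This completes the induction.

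Since $x_h$ and $y_h$ are non-zero, $\mathcal T$ is empty if $h<A''_{v(h)}$. In that case $Z_h(A'')=0$ too. So assume $h\geq A''_{v(h)}$. Then no $i\geq h$ with $v(i)\geq v(h)$ satisfies $i<A''_{v(i)}$. Let $\mathcal T'$ be the event that
\[
y_i=0\ \text{ for }i<A'_{v(i)},\qquad x_i=0\ \text{ for }A'_{v(i)}\leq i<B_{v(i)}.
\]
The claim shows that $\mathcal T\subseteq\mathcal T'$. Conversely, on $\mathcal T'$ we have, for $j<v(h)$,
\[
Y_j\geq A'_j,\qquad V_j\geq\min\{\eps^*,\ \eps+A'_{j+1}/p\}\geq\min\{A'_j,B_j\}.
\]
Lemma \ref{three} gives $X_j\geq\min\{A'_j,B_j\}$. This supplies the missing conditions on the $x_i$, so $\mathcal T=\mathcal T'$.

The event $\mathcal T'$ imposes exactly one condition at each index $i>h$ with $i<A''_{v(i)}$. By Lemma \ref{pairs}, that condition has probability $1/q$ given all earlier digits. Hence $\PP(\mathcal T)=Z_h(A'')$. \qed

\section{The number of chain rings}
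We now put the pieces together. Proposition \ref{fixed} involves the different of one ideal, while Theorem \ref{massrefined} involves the characters of a nearby ideal. So we first show how the event $\zeta_p\in\Lambda_\cA$ is distributed among balls.

\subsection{Passing to a nearby ideal}

\begin{lemma}\label{nearby}
Suppose that the event $\zeta_p\in\Lambda_\cA$ has positive probability in $\cE_\eps$. Let $\kappa>\eps$, and put $\kappa'=\kappa-\eps+\eps'$ and $\cA'=\cA\cup\{(\kappa',0)\}$. Then the event $\zeta_p\in\Lambda_{\cA'}$ is a union of balls of level $\kappa$. Moreover, each ball of level $\kappa$ has the same probability given $\zeta_p\in\Lambda_\cA$ as given $\zeta_p\in\Lambda_{\cA'}$.
\end{lemma}
\begin{proof}
Let $\Psi_p$ be the $p$-th cyclotomic polynomial. For $G\in1+tS$ put $D_G=(\Psi_p(G))$. For $D\in\cE_\eps$ and $n>\eps$, the following are equivalent:

(i) $D_G$ lies in $\cE_\eps$, in the ball of level $n$ around $D$;

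(ii) $v_D(\Psi_p(G))\geq n$;

(iii) $G(\pi)\equiv\zeta\bmod\pi^{n-\eps+\eps'}$ for some primitive $p$-th root of unity $\zeta\in O_D$.

\noindent Indeed, $\Psi_p(G)$ has constant term $p$, so its valuation is at most $\eps$ unless it is Eisenstein of degree $\eps$. This gives (i)$\Leftrightarrow$(ii). Differences of distinct roots of $\Psi_p$ have valuation $\eps'$, and with Krasner's lemma this gives (ii)$\Leftrightarrow$(iii).

The compact group $\mathcal G_\cA=\prod_{(a,j)\in\cA}(1+t^aS)^{p^j}$ maps onto $\Lambda_\cA(D)$. So $\zeta_p\in\Lambda_{\cA'}(D)$ holds if and only if (i) holds with $n=\kappa$ for some $G\in\mathcal G_\cA$. This proves the first claim.

Let $G$ be Haar-random in $\mathcal G_\cA$. Then $G(\pi)$ is Haar-random in $\Lambda_\cA(D)$. For large $n$, independent of $D$, the probability of (iii) is therefore
\[
(p-1)\,q^{1-n+\eps-\eps'}\,[U_1:\Lambda_\cA(D)]\,\one_{\zeta_p\in\Lambda_\cA(D)}.
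\]
By Lemma \ref{index}(b) the index is constant where the indicator is $1$. So, given that $D_G\in\cE_\eps$, the ideal $D_G$ is distributed as a random ideal conditioned on $\zeta_p\in\Lambda_\cA$. The same holds for $\cA'$.

By (iii), whether $D_G$ lies in a given ball of level $\kappa$ depends only on $G$ modulo $t^{\kappa'}$. The groups $\mathcal G_\cA$ and $\mathcal G_{\cA'}$ have the same image modulo $t^{\kappa'}$. The second claim follows.
\end{proof}

\begin{proposition}\label{Tprop}
For independent random $D_1,D_2\in\cE_\eps$ one has
\[
T_\eps(b,n)=\EE\bigl(w_b(D_1)\,\one_{\kappa(D_1,D_2)+\delta(D_2)\geq n}\bigr).
\]
In particular $T_\eps(b,0)=\EE\,w_b$.
\end{proposition}
\begin{proof}
We first show that
\begin{equation}\label{Hmeaning}
H_\eps(\cA,\delta,\kappa)=\EE\bigl([U_1:\Lambda_\cA(D_1)]\,\one_{\delta(D_2)\geq\delta}\ \big|\ \kappa(D_1,D_2)\geq\kappa\bigr).
\end{equation}
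Under this conditioning $D_1$ is still a random ideal, and $D_2$ is uniform in the ball of level $\kappa$ around it. So $D_2$ is also a random ideal. Insert Lemma \ref{index}(b). By Lemma \ref{digits}(c), its first term gives the first term of \eqref{defH}.

By Theorem \ref{joint}, the $l$-th term gives $\Theta_\eps(\cA[l],0)$ times the probability that $\delta(D_2)\geq\delta$, given moreover that $\zeta_p\in\Lambda_{\cA[l]}(D_1)$. Assume $\Theta_\eps(\cA[l],0)\neq0$. We claim that this probability equals
\[
\PP\bigl(\delta(D)\geq\delta\ \big|\ \zeta_p\in\Lambda_{\cA_l}(D)\bigr)=\Theta_\eps(\cA_l,\delta)/\Theta_\eps(\cA_l,0).
\]
For $\kappa>\eps$ this is Lemma \ref{nearby}. For $\kappa\leq\eps$ the ideals $D_1$ and $D_2$ are independent, and $\Lambda_{\cA_l}\supseteq U_{\eps'}$. The event $\zeta_p\in\Lambda_{\cA_l}$ then says that $-c_\eps$ is a $(p-1)$-th power, which is independent of $\delta(D)$. So both probabilities are unconditional. This proves \eqref{Hmeaning}.

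Next, the homomorphisms $U_1\to\ZZ/p^r\ZZ$ that vanish on $\Lambda_{\cA_{b,J}}$ are $[U_1:\Lambda_{\cA_{b,J}}]$ in number. By inclusion and exclusion,
\[
w_b=\sum_J(-1)^{|J|}\,[U_1:\Lambda_{\cA_{b,J}}].
\]
Splitting the expectation according to the value of $\delta(D_2)$ now gives \eqref{defT}.
\end{proof}

\subsection{Proof of Theorems \ref{main} and \ref{formula}}
By Proposition \ref{reduction}, it remains to evaluate \eqref{defC} and to check that the result is a polynomial.

Let $\sigma\neq t$, and let $r_0\geq1$ be least with $e_{r_0}\geq e$. Write
\[
F(b_0,\ldots,b_{r_0-1})=F(b_0)+\sum_{r=1}^{r_0-1}\bigl(F(b_0,\ldots,b_r)-F(b_0,\ldots,b_{r-1})\bigr).
\]
For a non-increasing sequence $B$, the value $Z_e(B)$ depends only on $B_0,\ldots,B_{v(e)}$. So the terms with $r>v(e)$ vanish. By Lemma \ref{periodic}, the sum runs over exactly those $r\geq1$ with $e_r<e$.

By Proposition \ref{fixed}, the probability that $\sigma$ stabilizes $D+(t^m)$ is this expression, plus a correction when $e_{r_0}=e$. The correction is the second value in that proposition minus $F(b_0,\ldots,b_{r_0-1})$. It can occur only for $r_0\leq v(e)$, because $p^{r_0}\mid e_{r_0}$. In every term with $r\geq 1$ we have $b_{r-1}\leq\ell_{r-1}\leq e_r\leq e$.

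Now integrate over $\sigma$. The number $b_0$ takes a given value with probability $(q-1)q^{-b_0}$, and $F(b_0)=1$ for $b_0\geq m-e$. So the term $F(b_0)$ contributes
\[
q^{e+1-m}+(q-1)\sum_{b_0=1}^{m-e-1}q^{-b_0}F(b_0).
\]
Let $b=(b_0,\ldots,b_{r-1})$ and $p^r\eps\leq e$. By Theorem \ref{massrefined} and Proposition \ref{Tprop}, the integral over $\cN(b;\eps)$ of the $r$-th difference (if $p^r\eps<e$) or of the correction (if $p^r\eps=e$) is
\[
(q-1)\,q^{-\eps-b_{r-1}}\Delta(b,\eps).
\]
Adding these and multiplying by $q^{m-e-1}$ gives the formula of Theorem \ref{formula}.

Each value of $Z$ or $\Theta$ in the formula is either zero or a power of $q$, with the alternative and the exponent independent of $q$. The only other denominator is the $q-1$ in $\nu_\eps$, and it cancels against the factor in front. So $C_{e,m}\in\ZZ[q,q^{-1}]$. By Proposition \ref{reduction}, $(q-1)C_{e,m}(q)$ is an integer for every power $q$ of $p$. Its part of negative degree is then an integer that tends to $0$ as $q\to\infty$, so that part vanishes identically. Hence $C_{e,m}\in\ZZ[q]$. \qed

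\section{An example}\label{sec:example}
We conclude with the case $p=2$, $e=4$. Here the inner sum in \eqref{total} has a single term. The pairs $(r,\eps)$ in Theorem \ref{formula} are $(1,1)$, $(1,2)$ and $(2,1)$. For these, $w_b$ does not depend on $D$, and its non-zero values are
\[
\begin{array}{ll}
\eps=1:&w_{(1)}=q-1,\quad w_{(2)}=q,\quad w_{(1,2)}=q(q-2),\quad w_{(2,3)}=q^2,\\[2pt]
\eps=2:&w_{(1)}=q-1,\quad w_{(3)}=q(q-1),\quad w_{(4)}=q^2.
\end{array}
\]
Proposition \ref{Tprop} then gives
\[
T_1(b,n)=w_b\,\nu_1(n-1),\qquad T_2(b,n)=w_b\Bigl(\tfrac{q-1}{q}\,\nu_2(n-3)+\tfrac1q\,\nu_2(n-4)\Bigr).
\]
Substituting in Theorem \ref{formula} yields the following table.
\[
\begin{array}{c|l|c||c|l|c}
m&C_{4,m}(q)&q=2&m&C_{4,m}(q)&q=2\\ \hline
5&1&1&12&q^3+5q^2-6q&16\\
6&q&2&13&2q^3+4q^2-5q&22\\
7&2q-1&3&14&4q^3+q^2-4q&28\\
8&q^2+q-1&5&15&6q^3-q^2-4q&36\\
9&2q^2-1&7&16&7q^3-2q^2-4q&40\\
10&4q^2-3q&10&\geq17&8q^3-2q^2-4q&48\\
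11&5q^2-4q&12&&&
\end{array}
\]
The columns for $q=2$ give the number of chain rings of order $2^m$ with residue field $\mathbb F_2$ and ramification index $4$. The final value agrees with the known number, $48$, of totally ramified quartic extensions of $\mathbb Q_2$ \cite{JR}.

\end{document}
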